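\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb E}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{the two ends of the spectrum of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q=d-1\geq2$. By results of Alon and Wei, and of Dong and McKenzie, the largest nontrivial eigenvalues of $d$-regular graphs can be made to converge to arbitrary values in $[2\sqrt q,d]$, and so can the modulus of the smallest eigenvalue. We study whether the two ends of the spectrum can be prescribed at the same time, along graphs of growing girth. The whole top of the spectrum can be prescribed together with one eigenvalue at the bottom, but not with two. We find the {\it exact constraint} that ties the two ends together: an unbounded number of eigenvalues below $-(qa+1/a)$, with $q^{-1/4}\leq a\leq1$, forces an unbounded number above $qa^2+1/a^2-\eps$, and this bound is attained for every $d$ and $a$. In particular, a {\it one-sided Ramanujan} graph has boundedly many eigenvalues below $-(q^{3/4}+q^{1/4})-\eps$, and this threshold is optimal for asymptotically one-sided Ramanujan graphs. If multiplicities are ignored, the constraint disappears, and we determine all the {\it Hausdorff limits} of the spectra. The constructions rest on a correspondence between reversible Markov chains and eigenvalues outside the spectrum of the tree.
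\end{abstract}

\maketitle

\section{introduction}

This paper concerns the eigenvalues of large $d$-regular graphs that lie outside the spectrum
$$
I=[-2\sqrt q,2\sqrt q],\qquad q=d-1\geq2,
$$
of the $d$-regular tree. We write $\lambda_1\geq\lambda_2\geq\cdots$ for the adjacency eigenvalues counted from the top, and $\lambda_{-1}\leq\lambda_{-2}\leq\cdots$ for those counted from the bottom. When the girth grows, the density of states converges to a law supported on $I$ (see \cite{M}), and the eigenvalues outside $I$ leave no trace in the limit. Yet those at the top govern expansion, and those at the bottom govern cuts and colourings. For a random regular graph the only such eigenvalue, up to $o(1)$, is $d$ itself \cite{Fr}. Deciding which other configurations occur is part of Sarnak's programme of prescribing spectra, see \cite{KS,S}.

Answering a question of Sarnak, Alon and Wei \cite{AW} proved that the limit points of $\lambda_2$ fill $[2\sqrt q,d]$. They also proved that the limit points of $\lambda_{-1}$, along graphs of growing girth, fill $[-d,-2\sqrt q]$. They conjectured that $(\lambda_2,\dots,\lambda_k)$ can converge to any non-increasing vector with entries in $[2\sqrt q,d]$, and this was proved by Dong and McKenzie \cite{DM}. These theorems deal with one end of the spectrum at a time. The problem they leave open is the two-sided one: can the top and the bottom be prescribed independently, and if not, what law connects them?

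The answer is best expressed through the increasing bijection
\begin{equation}\label{La}
\La(\mu)=q\mu+\frac1\mu,\qquad \La:[\theta,1]\to[2\sqrt q,d],\qquad\theta=q^{-1/2}.
\end{equation}
We look for graphs of growing girth along which
$$
\lambda_i\to\La(b_i),\qquad\lambda_{-i}\to-\La(a_i),\qquad i=1,2,\dots,
$$
where $1=b_1\geq b_2\geq\cdots$ and $a_1\geq a_2\geq\cdots$ are given sequences in $[\theta,1]$.

Such graphs exist whenever $a_i\leq b_i$ for all $i$ (Theorem \ref{free}). This contains the three results just quoted, and shows that the entire top and one bottom eigenvalue can be chosen freely. It also yields that every closed subset of $[-d,d]$ containing $I\cup\{d\}$ is a Hausdorff limit of spectra (Corollary \ref{haus}). With two bottom eigenvalues the freedom is lost, so the two-sided version of the Alon--Wei conjecture is false (Corollary \ref{two}).

Our main result, Theorem \ref{main}, identifies the law. If $a_\infty$ and $b_\infty$ are the limits of the two sequences, then necessarily
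\begin{equation}\label{law}
a_\infty^2\leq b_\infty .
\end{equation}
Conversely, every top sequence $(b_i)$ and every number $a_\infty$ obeying \eqref{law} occur together. If the inequality is strict, the whole bottom sequence can be prescribed as well, apart from finitely many terms. The necessity needs no assumption on the girth. For graphs with $\lambda_2\leq2\sqrt q$, such as the one-sided Ramanujan graphs of \cite{MSS,HPS}, it produces the threshold $-(q^{3/4}+q^{1/4})$ of Corollary \ref{ram}.

The square in \eqref{law} has a simple explanation. An eigenfunction with eigenvalue $-\La(a)$ has correlations of order $(-a)^k$ at distance $k$. Products of two such functions have, on average, correlations of order at least $a^{2k}$, and these must be carried by the top of the spectrum. The closest earlier result is due to Buhai, Hua, Steurer and V\'ari-Kakas \cite{BHSV}. They showed, by the same tensor square argument at distance one, that many eigenvalues below $-x$ force many above $x^2/d-\eps$. At a fixed degree this is not sharp, since
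$$
\La(a^2)-\frac{\La(a)^2}{d}=\frac qd\Big(\frac1a-a\Big)^2 .
$$
We obtain the sharp bound by applying their argument to long non-backtracking walks.

The graphs we construct are regular block models built on a reversible Markov chain. Each eigenvalue $\mu$ of the chain with $|\mu|>\theta$ creates the eigenvalue $q\mu+1/\mu$, and nothing else appears outside $I$ (Theorem \ref{chain}).\footnote{Here $\theta$ is the Kesten--Stigum threshold. For the non-backtracking matrix of the usual, non-regular, stochastic block model, the corresponding statement is in \cite{BLM}.} To locate these eigenvalues we use a secular equation in the variable that uniformizes the resolvent of the tree, as Fidaleo \cite{F} did for the hidden spectrum of trees with density zero perturbations. To exclude other eigenvalues we use the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}. The chains themselves are obtained by attaching states of vanishing density to a product of two-state chains.

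We do not determine the exact region of limit points for a fixed $d$ and a fixed number $l\geq2$ of bottom eigenvalues. For that finer question, Corollary \ref{large} gives an answer up to an error $2\sqrt q/d$, after normalizing by $d$, in terms of the spectra of reversible chains.

\section{preliminaries}

The degree $d\geq3$ is fixed throughout. All graphs are finite and loopless, and multiple edges are allowed unless the graph is called simple. The adjacency matrix is $A$, and eigenvalues are counted with multiplicity. We extend \eqref{La} to $\theta\leq|\mu|\leq1$ by the same formula. For a function $h$ we put $\|h\|_J=\sup_J|h|$ and $\|h\|=\|h\|_{[-d,d]}$.

A walk is {\it non-backtracking} if it never follows an edge immediately by its reversal. Define the polynomials $F_k$ by
\begin{equation}\label{gen}
\sum_{k\geq0}F_k(x)u^k=\frac{1-u^2}{1-xu+qu^2}.
\end{equation}
In a $d$-regular graph, the entries of $F_k(A)$ count the non-backtracking walks of length $k$. Hence, for $k\geq1$ and $\varphi_k=F_k/(dq^{k-1})$, the matrix $\varphi_k(A)$ is symmetric and stochastic. The polynomial $\varphi_k$ has the parity of $k$.

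\begin{Lemma}\label{phi}
For $k\geq1$ we have $\|\varphi_k\|_I\leq(k+1)\theta^k$, and
$$
\tfrac23\mu^k\leq\varphi_k(\La(\mu))\leq(k+1)\mu^k,\qquad\mu\in[\theta,1].
$$
\end{Lemma}
\begin{proof}
Let $y,z$ be the roots of $X^2-xX+q$, with $|z|\leq|y|$. Expanding \eqref{gen} and using $yz=q$, we get
$$
F_k(x)=y^k+z^k+(q-1)\sum_{j=0}^{k-2}y^jz^{k-2-j}.
$$
As $|y|^2\geq q$, this gives $|F_k(x)|\leq(k+1)|y|^k$. On $I$ we have $|y|=q\theta$. For $x=\La(\mu)$ the roots are $y=q\mu$ and $z=1/\mu$, both positive, so also $F_k(x)\geq y^k$. Divide by $dq^{k-1}$ and note that $2/3\leq q/d<1$.
\end{proof}

Put $Y_0=1$ and $Y_k(x)=2q^{k/2}T_k\big(x/(2\sqrt q)\big)$ for $k\geq1$, where $T_k$ is the Chebyshev polynomial. Thus
$$
Y_k(\La(\mu))=(q\mu)^k+\mu^{-k},\qquad k\geq1 .
$$
Let $N_k$ be the number of closed walks of length $k$ that are non-backtracking also across their base point. For a $d$-regular graph on $n$ vertices, the Ihara--Bass formula \cite{Ba} reads
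\begin{equation}\label{ihara}
\Tr Y_k(A)=N_k-\frac{1+(-1)^k}{2}(q-1)n,\qquad k\geq1 .
\end{equation}

We also use McKay's theorem \cite{M}: along $d$-regular graphs whose girth tends to infinity, the empirical distribution of the eigenvalues converges weakly to a measure whose support is $I$. In particular, every point of $I$ is a limit of eigenvalues, and for each fixed $i$ one has $\liminf\lambda_i\geq2\sqrt q$ and $\limsup\lambda_{-i}\leq-2\sqrt q$.

\begin{Dfn}
A {\it profile} is a pair $(b,a)$ of non-increasing sequences $(b_i)_{i\geq1}$, $(a_i)_{i\geq1}$ in $[\theta,1]$ with $b_1=1$. Their limits are denoted by $b_\infty$ and $a_\infty$. The profile is {\it realizable} if there are connected simple $d$-regular graphs, with girth tending to infinity, along which $\lambda_i\to\La(b_i)$ and $\lambda_{-i}\to-\La(a_i)$ for every $i$.
\end{Dfn}

By a diagonal argument, a termwise limit of realizable profiles is realizable. The profile {\it of a list} $1=\mu_1\geq\dots\geq\mu_N\geq-1$ is defined by
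$$
b_i=\max\{\mu_i,\theta\},\qquad a_i=\max\{-\mu_{N+1-i},\theta\},\qquad i\leq N,
$$
and $b_i=a_i=\theta$ for $i>N$. It depends continuously on the list.

By a {\it chain} we mean a stochastic $N\times N$ matrix $P$ with a strictly positive probability vector $\pi$ such that $W_{ij}=\pi_iP_{ij}$ is symmetric. Then $P$ is selfadjoint for $\langle\xi,\eta\rangle_\pi=\sum_i\pi_i\xi_i\eta_i$. We denote by $\cO$ the multiset of its eigenvalues $\mu$ with $|\mu|>\theta$.

It remains to describe the graphs used in the next two sections. Suppose that all the $W_{ij}$ are positive and rational. Fix a positive integer $n_0$ such that all the $n_0W_{ij}/2$ are integers, and let $n$ run over the multiples of $n_0$. Take a vertex set $V=V_1\sqcup\dots\sqcup V_N$ with $|V_i|=\pi_in$. Consider the perfect matchings of $V$ having $W_{ij}n$ edges between $V_i$ and $V_j$ for $i\neq j$, and $W_{ii}n/2$ edges inside $V_i$. Let $M_1,\dots,M_d$ be independent uniformly chosen matchings of this kind, and let $G_n$ be their union, the edges of $M_c$ being given the colour $c$. This is a $d$-regular graph, possibly with multiple edges. Constants denoted by $C$ depend only on $d$, $W$ and $n_0$.

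\section{the eigenvalues created by a markov chain}

All our computations reduce to counting small subgraphs of $G_n$. A {\it pattern} is a graph $\Gamma$, with $v$ vertices and $e$ edges, whose edges are coloured by $\{1,\dots,d\}$ in such a way that edges sharing a vertex have different colours. Given a map $\tau$ from its vertices to $\{1,\dots,N\}$, let $X(\Gamma,\tau)$ be the number of injections sending each vertex $x$ into $V_{\tau(x)}$ and each edge of colour $c$ to an edge of $M_c$. Put
$$
w(\Gamma,\tau)=\prod_x\pi_{\tau(x)}\prod_{\text{edges }xy}\frac{W_{\tau(x)\tau(y)}}{\pi_{\tau(x)}\pi_{\tau(y)}}.
$$
This weight is multiplicative over connected components. For a path with successive types $i_0,\dots,i_k$ it equals $\pi_{i_0}P_{i_0i_1}\cdots P_{i_{k-1}i_k}$. For a cycle of length $\ell$, its sum over $\tau$ is $\Tr P^\ell$.

\begin{Lemma}\label{count}
Let $v\leq L$ and $n\geq L/\min_i\pi_i$. Then
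$$
\E X(\Gamma,\tau)=n^{v-e}\,w(\Gamma,\tau)\,R(1/n),
$$
where $R$ is a rational function, independent of $n$, with $R(0)=1$. It is the quotient of a polynomial of degree at most $v+e$ by a divisor of
$$
Q_L(t)=\prod_{i=1}^N\prod_{j=0}^{L-1}\Big(1-\frac{jt}{\pi_i}\Big)^d.
$$
\end{Lemma}
\begin{proof}
Write $(x)_r=x(x-1)\cdots(x-r+1)$. If $\Gamma$ has $v_i$ vertices of type $i$, there are $\prod_i(\pi_in)_{v_i}$ injections respecting the types. Fix one of them and a colour $c$. Suppose that $e_{ij}$ edges of this colour join the types $i\leq j$, and that in total these edges cover $r_i$ vertices of type $i$. The law of $M_c$ is invariant under the permutations preserving each $V_i$. Counting ordered tuples of oriented edges of $M_c$, we find that $M_c$ contains the images of these edges with probability
$$
\frac{\prod_{i<j}(W_{ij}n)_{e_{ij}}\ \prod_i2^{e_{ii}}(W_{ii}n/2)_{e_{ii}}}{\prod_i(\pi_in)_{r_i}}.
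$$
Multiply over the $d$ independent colours, and extract the leading term from each linear factor.
\end{proof}

A first consequence is the Poisson law for short cycles, obtained as for the configuration model \cite{Bo}.

\begin{Lemma}\label{girth}
For each $g\geq2$, the probability that $G_n$ has no cycle of length at most $g$ has a positive limit. Here a pair of parallel edges counts as a cycle of length $2$.
\end{Lemma}
\begin{proof}
Let $Z$ be the number of these cycles. By Lemma \ref{count}, $\E Z$ has a finite limit $\zeta$. The factorial moment $\E(Z)_r$ counts ordered $r$-tuples of distinct cycles. If they are not vertex disjoint, their union has $v<e$, so such tuples contribute $O(1/n)$. By the multiplicativity of $w$, the disjoint tuples contribute $\zeta^r+O(1/n)$. Thus $Z$ converges in law to a Poisson variable of mean $\zeta$, and $\mathbb P(Z=0)\to e^{-\zeta}$.
\end{proof}

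We regard a vector $\xi\in\mathbb R^N$ also as the function on $V$ that equals $\xi_i$ on $V_i$, so that $n^{-1}\langle\xi,\eta\rangle=\langle\xi,\eta\rangle_\pi$.

\begin{Lemma}\label{lln}
For $k\geq1$ and $\xi,\eta\in\mathbb R^N$, we have in probability
$$
n^{-1}\langle\xi,F_k(A)\eta\rangle\longrightarrow dq^{k-1}\langle\xi,P^k\eta\rangle_\pi .
$$
\end{Lemma}
\begin{proof}
The left side is a sum over non-backtracking walks of length $k$, which we group by the pattern they trace. Such a pattern has $v-e\leq1$, with equality only when the walk is a simple path. A path has $dq^{k-1}$ admissible colourings, so by Lemma \ref{count} the expectation converges to the right side. The pattern traced by two such walks has $v-e\leq2$, with equality only for two disjoint simple paths. Hence the second moment converges to the square of the right side.
\end{proof}

We can now derive the secular equation, and read off the eigenvalues outside $I$.

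\begin{Prop}\label{lower}
Let $\mu\in\cO$ have multiplicity $m$, and let $\eps>0$. With probability tending to $1$, the graph $G_n$ has at least $m$ eigenvalues within $\eps$ of $\La(\mu)$.
\end{Prop}
\begin{proof}
Choose $\xi^1,\dots,\xi^m$, orthonormal for $\langle\cdot,\cdot\rangle_\pi$, with $P\xi^r=\mu\xi^r$. The expected spectral measures of $A$ at the unit vector $\xi^1/\sqrt n$ live on $[-d,d]$, and their moments converge by Lemma \ref{lln}. So they converge weakly to a probability measure $\sigma$ with $\int F_k\,d\sigma=dq^{k-1}\mu^k$ for $k\geq1$. By the same lemma and the Weierstrass theorem, for every continuous $h$,
\begin{equation}\label{gram}
n^{-1}\langle\xi^r,h(A)\xi^s\rangle\longrightarrow\delta_{rs}\int h\,d\sigma\qquad\text{in probability}.
\end{equation}
Integrating \eqref{gen} against $\sigma$, we obtain for small $u\neq0$
\begin{equation}\label{stj}
\int\frac{d\sigma(x)}{z-x}=\frac{u(1+\mu u)}{(1-u^2)(1-q\mu u)},\qquad z=qu+\frac1u.
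\end{equation}
The map $u\mapsto z$ is a conformal bijection from $\{0<|u|<\theta\}$ onto $\mathbb C\setminus I$. By analytic continuation, \eqref{stj} holds for all non-real $z$. The poles of its right side in $\mathbb C\setminus I$ are given by the secular equation
\begin{equation}\label{sec}
q\mu u=1,\qquad|u|<\theta.
\end{equation}
Since $|\mu|>\theta$, this has the solution $u=1/(q\mu)$, where $z=\La(\mu)$ and $1+\mu u\neq0$. The pole is simple, and therefore $\sigma$ has an atom at $\La(\mu)$.

Take a continuous $h\geq0$ supported within $\eps$ of $\La(\mu)$, with $h(\La(\mu))=1$. The $m\times m$ matrix in \eqref{gram} then converges to a positive multiple of the identity. So $h(A)$ has rank at least $m$ with probability tending to $1$.
\end{proof}

The simplest example is the two-state chain
\begin{equation}\label{B}
B(c)=\frac12\begin{pmatrix}1-c&1+c\\1+c&1-c\end{pmatrix},\qquad0\leq c\leq1,
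\end{equation}
whose eigenvalues are $1$ and $-c$. The corresponding graph has a planted bisection, crossed by a fraction $(1+c)/2$ of the edges. For $\mu=-c$, equation \eqref{sec} has no solution as long as $c\leq\theta$. Beyond this value, the eigenvalue $-\La(c)$ leaves $I$ and travels to $-d$.

\section{the number of eigenvalues outside the spectrum of the tree}

We now show that Proposition \ref{lower} accounts for all the eigenvalues outside $I$. For a fixed polynomial $h$, Lemma \ref{count} gives an expansion
$$
\E\Tr h(A)=n\,\nu_0(h)+\nu_1(h)+O(1/n),
$$
with $\nu_0$ and $\nu_1$ linear in $h$. The first step is to make the error uniform in $h$. The argument is that of \cite{CGTV}, adapted to our model.

\begin{Lemma}\label{poly}
If $h$ is a real polynomial of degree at most $L$, with $L\geq1$, and $n\geq CL^2$, then
$$
\big|\E\Tr h(A)-n\,\nu_0(h)-\nu_1(h)\big|\leq CL^8\|h\|/n .
$$
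\end{Lemma}
\begin{proof}
A closed walk of length at most $L$ traces a connected pattern with $v\leq L$, $e\leq L$ and $v-e\leq1$. By Lemma \ref{count}, there is a polynomial $f$ of degree at most $D=(Nd+3)L$ such that $\psi=f/Q_L$ satisfies
$$
\psi(1/n)=n^{-1}\E\Tr h(A),\qquad n\geq L/\min_i\pi_i .
$$
In particular $|\psi(1/n)|\leq\|h\|$, $\psi(0)=\nu_0(h)$ and $\psi'(0)=\nu_1(h)$.

Let $n_1$ be the least multiple of $n_0$ that exceeds both $4D^2n_0$ and $2NdL^2/\min_i\pi_i$. Then $n_1\leq CL^2$, and $1/2\leq Q_L\leq1$ on $J=[0,1/n_1]$. Markov's inequality (see \cite{Ch}) states that
$$
\|p'\|_J\leq2D^2n_1\|p\|_J
$$
for every polynomial $p$ of degree at most $D$. Each point of $J$ is within $n_0/n_1^2$ of a point $1/n$, with $n\geq n_1$ a multiple of $n_0$, and $|f(1/n)|\leq\|h\|$ at these points. Hence
$$
\|f\|_J\leq\|h\|+\frac{2D^2n_0}{n_1}\|f\|_J\leq\|h\|+\frac12\|f\|_J,
$$
that is, $\|f\|_J\leq2\|h\|$. Applying Markov's inequality twice to $f$ and to $Q_L$, we get $\|\psi''\|_J\leq CL^8\|h\|$. Taylor's formula for $\psi$ at $0$ completes the proof.
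\end{proof}

The second step is to identify the two coefficients, up to terms that involve only the values of $h$ on $I$.

\begin{Lemma}\label{coef}
If $h$ is a real polynomial of degree at most $L$, with $L\geq1$, then
$$
|\nu_0(h)|\leq2\|h\|_I,\qquad\Big|\nu_1(h)-\sum_{\mu\in\cO}h(\La(\mu))\Big|\leq CL^2\|h\|_I .
$$
\end{Lemma}
\begin{proof}
A walk counted by $N_k$ traces a connected pattern with all degrees at least $2$. So $v\leq e$, with equality only if the walk goes $k/\ell$ times around a cycle whose length $\ell$ divides $k$. A rooted oriented cycle of length $\ell$ has $q^\ell+(-1)^\ell q$ admissible colourings; this number is $0$ for $\ell=1$, as it should be. By Lemma \ref{count} and \eqref{ihara}, for $k\geq1$,
$$
\nu_0(Y_k)=-\frac{1+(-1)^k}2(q-1),\qquad\nu_1(Y_k)=\sum_{\ell|k}\big(q^\ell+(-1)^\ell q\big)\Tr P^\ell .
$$
Also $\nu_0(Y_0)=1$ and $\nu_1(Y_0)=0$.

The proper divisors of $k$ are at most $k/2$, and $|\Tr P^\ell|\leq N$. Hence $\nu_1(Y_k)$ differs from $q^k\Tr P^k$ by at most $Ckq^{k/2}$. Moreover, $|q\mu|\leq\sqrt q$ for the eigenvalues outside $\cO$, and $|1/\mu|\leq\sqrt q$ for those in $\cO$. Therefore
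$$
\Big|\nu_1(Y_k)-\sum_{\mu\in\cO}Y_k(\La(\mu))\Big|\leq C(k+1)q^{k/2},\qquad k\geq0 .
$$
Now write $h=\sum_{k=0}^Lh_kY_k$. The integral formula for Chebyshev coefficients gives $|h_k|\leq q^{-k/2}\|h\|_I$. Both estimates follow by summing over $k$.
\end{proof}

Combining the two steps with the previous section, we arrive at the correspondence between chains and graphs.

\begin{Thm}\label{chain}
The profile of the list of eigenvalues of any chain is realizable.
\end{Thm}
\begin{proof}
Realizable profiles form a closed set. After a small symmetric perturbation of $W$, followed by renormalization, we may thus assume that its entries are positive and rational. The eigenvalue $1$ of $P$ is then simple.

Let $I_\eps$ be the closed $\eps$-neighbourhood of $I$. Take $\eps$ so small that $I_\eps$ and the closed $\eps$-neighbourhoods of the distinct points $\La(\mu)$, $\mu\in\cO$, are pairwise disjoint. Let $Z$ be the number of eigenvalues of $G_n$ outside $I_\eps$. Choose a smooth function $0\leq\chi\leq1$ that vanishes on $I$ and equals $1$ outside $I_\eps$.

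By Jackson's theorem (see \cite{Ch}), a smooth function is uniformly approximated on $[-d,d]$ by polynomials of degree $L$ with error $O(L^{-r})$, for every $r$. For $L=\lfloor n^{1/10}\rfloor$ we thus find $h$ of degree at most $L$ with $\|h-\chi\|=O(n^{-2})$. In particular $\|h\|_I=O(n^{-2})$ and $\|h\|=O(1)$. Lemmas \ref{poly} and \ref{coef} give
$$
\E Z\leq\E\Tr\chi(A)=\E\Tr h(A)+o(1)=|\cO|+o(1).
$$
On the other hand, $\mathbb P(Z\geq|\cO|)\to1$ by Proposition \ref{lower}. Since
$$
\E Z\geq|\cO|\,\mathbb P(Z\geq|\cO|)+\mathbb P(Z>|\cO|),
$$
we get $\mathbb P(Z=|\cO|)\to1$.

So, with probability tending to $1$, the eigenvalues outside $I_\eps$ match the numbers $\La(\mu)$, $\mu\in\cO$, one to one and within $\eps$. On this event $d$ is a simple eigenvalue, and $G_n$ is connected. By Lemma \ref{girth}, for each $g\geq2$ and large $n$, the event contains a graph of girth greater than $g$, which is in particular simple. Let $\eps\to0$ and $g\to\infty$. By McKay's theorem, each of the remaining $\lambda_i$ tends to $2\sqrt q$, and each of the remaining $\lambda_{-i}$ tends to $-2\sqrt q$.
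\end{proof}

For large degree there is little else. To each chain, with eigenvalues $\mu_1\geq\dots\geq\mu_N$, associate the two sequences $\max\{\mu_i,0\}$ and $\max\{-\mu_{N+1-i},0\}$, continued by zeros. Let $\mathcal M$ be the closure of the set of these pairs under termwise convergence. It does not depend on $d$.

\begin{Cor}\label{large}
If $(b,a)$ is realizable, then the pair $\big((\La(b_i)/d)_i,(\La(a_i)/d)_i\big)$ belongs to $\mathcal M$. Every element of $\mathcal M$ is within $2\sqrt q/d$ of such a pair, uniformly in $i$.
\end{Cor}
\begin{proof}
The first claim holds because $A/d$ is a chain. The second follows from Theorem \ref{chain}, since the continuous map $x\mapsto\La(\max\{x,\theta\})/d$ moves each point of $[0,1]$ by at most $2\sqrt q/d$.
\end{proof}

\section{the graphs with prescribed top and bottom eigenvalues}

We pass to the choice of the chain. The basic operation is to attach a block of states of vanishing density. In the limit it adds eigenvalues without moving those already present.

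\begin{Lemma}\label{rare}
Let $P$ be a chain, and let $K$ be a symmetric matrix with non-negative entries and row sums at most $1$. The profile of the joint list of the eigenvalues of $P$ and $K$ is realizable.
\end{Lemma}
\begin{proof}
Let $\gamma$ be the column vector with entries $\gamma_s=1-\sum_tK_{st}$, and put $|\gamma|=\sum_s\gamma_s$. For small $\delta>0$, the matrix
$$
P_\delta=\begin{pmatrix}(1-\delta|\gamma|)P&\delta\,\mathbf 1\gamma^{T}\\ \gamma\,\pi^{T}&K\end{pmatrix}
$$
is stochastic. It is reversible with respect to the weights $\pi_i$ on the old states and $\delta$ on each new state. As $\delta\to0$, it tends to a block triangular matrix with diagonal blocks $P$ and $K$, so its eigenvalues tend to the joint list. Apply Theorem \ref{chain} and pass to the limit.
\end{proof}

We use this with two families of chains, both built from \eqref{B}.

\begin{Thm}\label{free}
A profile $(b,a)$ is realizable in each of the following cases:
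\begin{itemize}
\item[(i)] $a_i\leq b_i$ for every $i$;
\item[(ii)] $a_1^2\leq b_\infty$ and $a_1^3\leq a_\infty$.
\end{itemize}
\end{Thm}
\begin{proof}
It is enough to find, for each $k\geq2$, a realizable profile that agrees with $(b,a)$ for $i\leq k$.

(i) In Lemma \ref{rare} take
$$
P=B(a_1),\qquad K=\bigoplus_{i=2}^kb_i\,B(a_i/b_i).
$$
The joint list consists exactly of $b_1,\dots,b_k$ and $-a_1,\dots,-a_k$.

(ii) Take
$$
P=B(a_1)\otimes\dots\otimes B(a_k),\qquad K={\rm diag}(b_2,\dots,b_k).
$$
The eigenvalues of $P$ are the products $\prod_{i\in S}(-a_i)$ over the subsets $S\subset\{1,\dots,k\}$. Those with $|S|\leq1$ are $1,-a_1,\dots,-a_k$. The other positive ones are at most $a_1^2\leq b_k$, and the other negative ones have modulus at most $a_1^3\leq a_k$. So the $k$ largest terms of the joint list are the $b_i$, and the $k$ smallest are the $-a_i$.
\end{proof}

If the spectrum is regarded as a set, the possible limits can now be listed completely.

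\begin{Cor}\label{haus}
A closed set $\Sigma\subset[-d,d]$ is the Hausdorff limit of the spectra of connected simple $d$-regular graphs, with girth tending to infinity, if and only if $I\cup\{d\}\subset\Sigma$.
\end{Cor}
\begin{proof}
The condition is necessary by McKay's theorem. For the converse, by a diagonal argument we may assume that $\Sigma\setminus I$ is finite. Let $-\La(a_1),\dots,-\La(a_l)$ be its negative points, in increasing order, and put $a_i=\theta$ for $i>l$. Let $b$ begin with $l+1$ terms equal to $1$, continue with the parameters of the positive points in decreasing order, and equal $\theta$ afterwards. Theorem \ref{free}(i) applies. Along the resulting graphs, all but boundedly many eigenvalues approach $I$, and the others converge to the prescribed points. By McKay's theorem, the spectra converge to $\Sigma$.
\end{proof}

Notice that this proof pays for the negative eigenvalues with eigenvalues close to $d$, which the Hausdorff limit cannot distinguish from $d$ itself. The next section shows that some payment at the top cannot be avoided.

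\section{the constraint between the two ends of the spectrum}

We start with an inequality for stochastic matrices. The idea of its proof, a normalized tensor square of the spectral embedding, comes from \cite{BHSV}. We give the details in the form needed here.

\begin{Lemma}\label{square}
Let $S$ be a symmetric stochastic matrix with eigenvalues $s_1\geq\dots\geq s_n$. For $1\leq m\leq n$,
$$
\sum_{i=1}^ms_i\geq\frac1m\Big(\sum_{i=1}^ms_{n+1-i}\Big)^2 .
$$
\end{Lemma}
\begin{proof}
Let $\Pi$ be the orthogonal projection onto the span of $m$ orthonormal eigenvectors for the $m$ smallest eigenvalues, and put $\rho_x=\sqrt{\Pi_{xx}}$. Define $H_{xy}=\Pi_{xy}/(\rho_x\rho_y)$. If $\rho_x\rho_y=0$, then $\Pi_{xy}=0$, and we put $H_{xy}=0$. The matrix $H$ is positive semidefinite, with diagonal entries at most $1$.

Let $\Psi=\Pi\circ H$ be the entrywise product. By the Schur product theorem, both $\Psi$ and $(\mathrm{Id}-\Pi)\circ H$ are positive semidefinite. Their sum is the diagonal part of $H$, so $0\leq\Psi\leq\mathrm{Id}$. Moreover $\Tr\Psi=\Tr\Pi=m$. Taking the trace in an eigenbasis of $S$, we deduce that $\Tr S\Psi\leq\sum_{i\leq m}s_i$.

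Since the entries of $S$ are non-negative, the Cauchy--Schwarz inequality gives
$$
(\Tr S\Pi)^2=\Big(\sum_{x,y}S_{xy}H_{xy}\rho_x\rho_y\Big)^2\leq\Big(\sum_{x,y}S_{xy}H_{xy}^2\rho_x\rho_y\Big)\Big(\sum_{x,y}S_{xy}\rho_x\rho_y\Big).
$$
The first factor on the right is $\Tr S\Psi$. The second is at most $\sum_x\rho_x^2=m$, because $S$ has norm $1$.
\end{proof}

Applied to $A/d$, this already decides how many eigenvalues are free.

\begin{Cor}\label{two}
Let $k\geq2$ and $l\geq1$. The following holds if and only if $l=1$: all non-increasing vectors $(b_2,\dots,b_k)$ and $(a_1,\dots,a_l)$ with entries in $[\theta,1]$ occur together as the initial terms of a realizable profile.
\end{Cor}
\begin{proof}
For $l=1$, continue both vectors by $\theta$ and apply Theorem \ref{free}(i). For $l\geq2$, Lemma \ref{square} with $S=A/d$ and $m=2$ shows that every $d$-regular graph satisfies
$$
\lambda_2\geq\frac{(\lambda_{-1}+\lambda_{-2})^2}{2d}-d .
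$$
Hence $a_1=a_2=1$ forces $b_2=1$.
\end{proof}

To reach the sharp bound we replace $A/d$ by the non-backtracking walk of large odd length.

\begin{Prop}\label{rank}
Let $\theta\leq\beta<\alpha^2$ with $0<\alpha\leq1$. Choose an odd $k$ such that
$$
\kappa:=\tfrac49\alpha^{2k}-(k+1)\beta^k>0 .
$$
If a $d$-regular graph has at most $s$ eigenvalues greater than $\La(\beta)$, then it has at most $s/\kappa$ eigenvalues less than or equal to $-\La(\alpha)$.
\end{Prop}
\begin{proof}
Such a $k$ exists because $\beta<\alpha^2$. Let $m\geq1$ be the number of eigenvalues at most $-\La(\alpha)$, and put $S=\varphi_k(A)$. By Lemma \ref{phi} and the oddness of $\varphi_k$, the matrix $S$ has at least $m$ eigenvalues at most $-\frac23\alpha^k$.

For the same reasons, $\varphi_k$ is negative on $[-d,-2\sqrt q]$, and is at most $(k+1)\beta^k$ on $[-2\sqrt q,\La(\beta)]$. So at most $s$ eigenvalues of $S$ exceed $(k+1)\beta^k$, and none exceeds $1$. Lemma \ref{square} gives
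$$
s+m(k+1)\beta^k\geq\tfrac49\,m\,\alpha^{2k},
$$
which is $m\kappa\leq s$.
\end{proof}

This bound and the construction of the previous section match, and together they give the main result.

\begin{Thm}\label{main}
Let $d\geq3$, and let $(b,a)$ be a profile.
\begin{itemize}
\item[(i)] If $(b,a)$ is realizable, then $a_\infty^2\leq b_\infty$.
\item[(ii)] If $a_\infty^2\leq b_\infty$, then the profile with top sequence $b$ and with bottom sequence constantly equal to $a_\infty$ is realizable.
\item[(iii)] If $a_\infty^2<b_\infty$, then for all large $j$ the profile obtained from $(b,a)$ by replacing $a_1,\dots,a_{j-1}$ with $a_j$ is realizable.
\end{itemize}
In particular, the pairs $(b_\infty,a_\infty)$ of realizable profiles are exactly the points of $[\theta,1]^2$ with $a_\infty^2\leq b_\infty$.
\end{Thm}
\begin{proof}
(i) Suppose that $b_\infty<a_\infty^2$, and pick $\beta$ and $\alpha>0$ with $b_\infty<\beta<\alpha^2<a_\infty^2$. There is an $s$ with $b_{s+1}<\beta$. Eventually, the realizing graphs have at most $s$ eigenvalues above $\La(\beta)$. Since $a_i>\alpha$ for every $i$, the number of their eigenvalues below $-\La(\alpha)$ tends to infinity. This contradicts Proposition \ref{rank}.

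(ii) This is Theorem \ref{free}(ii), as $a_\infty^3\leq a_\infty$.

(iii) The hypothesis implies $a_\infty<1$, so $a_\infty^3<a_\infty$. For large $j$ we thus have $a_j^2\leq b_\infty$ and $a_j^3\leq a_\infty$. Theorem \ref{free}(ii) applies to the modified profile.
\end{proof}

We finish with the case in which the top of the spectrum is as small as possible. Put
$$
\lambda_*=\La(q^{-1/4})=q^{3/4}+q^{1/4}.
$$

\begin{Cor}\label{ram}
For each $\eps>0$ there are $\delta>0$ and $m$, depending only on $d$ and $\eps$, such that every $d$-regular graph with $\lambda_2\leq2\sqrt q+\delta$ has at most $m$ eigenvalues below $-\lambda_*-\eps$.

Conversely, let $x_1\geq x_2\geq\cdots$ be any sequence in $[2\sqrt q,\lambda_*]$. There are connected simple $d$-regular graphs, with girth tending to infinity, along which $\lambda_2\to2\sqrt q$ and $\lambda_{-i}\to-x_i$ for every $i$.
\end{Cor}
\begin{proof}
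For the first part, choose $\alpha\in(q^{-1/4},1]$ with $\La(\alpha)\leq\lambda_*+\eps$, and then $\beta\in(\theta,\alpha^2)$. Apply Proposition \ref{rank} with $s=1$, taking $\delta=\La(\beta)-2\sqrt q$.

For the second part, write $x_i=\La(a_i)$ and put $b_i=\theta$ for $i\geq2$. Then $a_1^2\leq\theta=b_\infty$ and $a_1^3\leq\theta\leq a_\infty$, so Theorem \ref{free}(ii) applies.
\end{proof}

\end{document}
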